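\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\small\bf Heavy Traffic Limit for FIFO Networks with One Bottleneck\\
and Dependent Heavy-Tailed Service Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study open networks of first-in-first-out queues with arbitrary routes,
cycles included. The successive service requirements of a job have equal
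means and infinite variance, and may be dependent or even identical. When one
station approaches saturation, we prove heavy traffic limit theorems for the
workload process and for its steady state, and we find the limiting steady
state density as an explicit series. In contrast with the finite-variance
theory, the stations with spare capacity cannot be deleted. They give the limit
process state-dependent jumps, and they replace the Mittag-Leffler law of the
single queue by a continuum of different laws.
\end{abstract}

\section{Introduction}

A message keeps its length as it crosses a communication network, so its
service times at successive queues are strongly dependent. Kleinrock
\cite{Kleinrock} made such networks tractable by assuming that the length is
drawn afresh at every queue. Without that assumption, most of what is known
concerns queues in series. Boxma \cite{Boxma} solved the tandem of two FIFO
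(first-in-first-out) queues with identical service times, and heavy traffic
results for finite variance can be found in \cite{KK}. For infinite variance,
Gromoll, Terwilliger and Zwart obtained heavy traffic limits for an embedded
chain \cite{GTZ1} and for the plateau process \cite{GTZ2} of the second queue;
see also \cite{BoxmaDeng}. In \cite{GTZ2} the tandem is put forward as a
prototype for networks with a general topology and arbitrarily correlated
service times.

Such networks are the subject of this paper. We allow any finite set of routes,
which may merge, split, form cycles and revisit stations. The requirements of a
job along its route have a common mean and a jointly regularly varying law of
index $\nu\in(1,2)$, and are otherwise arbitrary. We increase all arrival rates
in proportion and assume that one station, the bottleneck, saturates before the
others. This is the generic case, since it fails only when two loads are
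exactly equal.

For finite variance, this regime is governed by the bottleneck principle: the
other stations may be replaced by instantaneous switches. See
\cite{ChenMandelbaum,ReimanSimon}, and see \cite{Peterson,Bramson98,Williams}
for the Brownian limits of multiclass FIFO networks. In our setting the
principle would predict a reflected stable process, and in steady state the
Mittag-Leffler law that Boxma and Cohen \cite{BoxmaCohen} obtained for the
single queue.

We show that this prediction is wrong in general, and we identify the correct
limit. The reason is that the largest jobs are comparable to the whole backlog.
While such a job occupies a lightly loaded station, it holds up traffic bound
for the bottleneck, which may run out of work. If the network holds an amount
$z$ of work for the bottleneck, then a large job with requirement vector $v$
causes the transition
\begin{equation}\label{e.intro}
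 z\ \longmapsto\ z+a(v)+\Psi(z,v).
\end{equation}
Here $a(v)$ is the job's own work at the bottleneck and $\Psi(z,v)$ is the idle
time it causes there, computed from a deterministic fluid network. The limit is
a Markov process with these jumps. Its stationary density is an explicit series
that behaves like $z^{\nu-1-\beta}$ at the origin, where $\beta\le1$ depends on
the whole network. The bottleneck principle holds exactly when $\beta=1$, and
every $\beta<1$ already occurs for queues in series.

Two uniqueness statements are central to the proof. The first is that $\Psi$ is
well defined although the routes form cycles. For this we use the entropy
function of Bramson \cite{Bramson96}, adapted to the temporary overloads that a
large job creates. Uniqueness among constant-rate solutions for reentrant lines
was shown in \cite{KKRV}. The second is that the limit equation has a unique
law, although we only know that $\Psi$ is continuous. For this we use Mellin
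transforms and a maximum principle.

Several other ideas are borrowed. State space collapse is deduced from fluid
limits as in \cite{Bramson98}. The fluid response to one large service time was
used for tail asymptotics in \cite{BFL}. Without drift our limit is a
self-similar Markov process in the sense of Lamperti \cite{Lamperti}. Starting
such processes from zero is studied in \cite{Rivero,DoeringBarczy}, and series
like ours appear in that theory in \cite{Patie,PatieSrapionyan}.

Stable limits are available for single-class networks
\cite[Chapter 14]{Whitt} and for L\'evy-driven networks without feedback
\cite{DKM}, where the workload is obtained from the input by a reflection map.
We know of no published heavy traffic limit with infinite-variance service
times for multiclass FIFO networks with cyclic routes, even for independent
service times. We do not treat several exactly tied bottlenecks, so the
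balanced tandem of \cite{GTZ1,GTZ2} is not a special case of our results. We
also keep the Poisson arrivals of \cite{GTZ1}.

Section 2 contains the model and the results. The function $\Psi$ is
constructed in Section 3, and Section 4 gives pathwise bounds for the queueing
network. The limit equation is analyzed in Section 5, and convergence is proved
in Section 6.

\subsection{Notation}
We write $\R_+=[0,\infty)$, $x\vee y$ and $x\wedge y$ for maximum and minimum,
$[x]^+=x\vee0$, and $|x|$ for the $\ell^1$ norm. Paths are right-continuous
with left limits, $\Delta x(t)=x(t)-x(t-)$, and $J_1$ and $M_1$ are the
Skorohod topologies \cite{Whitt}. Convergence in distribution is denoted by
$\Rightarrow$. The constant $C$ may change from line to line but never depends
on $n$; numbered constants are fixed. Throughout, $\theta=\nu-1$.

\section{Model description and main results}

\subsection{Definition of the model}
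There are stations $1,\dots,J$. Station $j$ has an unlimited buffer and one
FIFO server of speed $c_j>0$. Simultaneous arrivals are ordered by a fixed
rule. There are finitely many \emph{routes}, each a finite sequence of stations
with repetitions allowed. A \emph{class} is a route together with a position on
it. Let $\K$ be the set of classes, $\K_j\ne\emptyset$ the set of those served
at station $j$, and $k^+$ the class that follows $k$ when $k$ is not last on
its route. For $x\in\R^\K$ put
\[ \hat x_j=\sum_{k\in\K_j}x_k,\qquad a(x)=\hat x_1 .\]

Jobs enter the routes $r$ according to independent Poisson processes with rates
$\rho\lambda_r>0$. Independently of everything else, a job on route $r$ carries
a copy of a random vector $V^r\in\R_+^\K$, whose coordinates are positive on
the classes of $r$ and zero elsewhere. Its service time in class $k\in\K_j$ is
$V^r_k/c_j$, and its \emph{size} is $|V^r|$. We assume that
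\begin{equation}\label{e.kelly}
 \alpha_k=\lambda_r\EE[V^r_k]<\infty\quad\text{is the same for all classes $k$
 of route $r$.}
\end{equation}
This covers Kleinrock's network, in which the requirements of a job are
identical. It also covers networks of Kelly type with independent service
times. Station 1 is the only bottleneck:
\begin{equation}\label{e.bottleneck}
 \hat\alpha_1=c_1=1,\qquad \hat\alpha_j<c_j\quad(j\ne1).
\end{equation}
Thus $\rho$ is the load of station 1.

Let $W_j(t)$ be the time that station $j$ needs to serve the jobs present there
at time $t$. Let $U(t)$ be the total work that station 1 has yet to do, future
visits included, on the jobs in the network at time $t$. Let $a_r$ be the number
of visits of route $r$ to station 1, let $b_k$ be the number of such visits
from class $k$ onward, $k$ included, and put $m=\sum_{k\in\K_1}\alpha_kb_k$. If
no route visits station 1 twice, then $m=1$.

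\subsection{The fluid network with one large job}
A \emph{fluid path} consists of continuous nondecreasing functions
$A_k,D_k,G_k:\R_+\to\R_+$ such that, for all $j$ and $k\in\K_j$,
\begin{gather}
 \hat G_j(u)=u,\qquad A_k=G_k\circ\hat A_j,\qquad D_k=G_k\circ\hat D_j,
 \tag{F1}\\
 \hat D_j(t)=B_j(t)-\sup_{s\le t}\,[B_j(s)-\hat A_j(s)]^+,\tag{F2}\\
 A_k(t)=A_k(0)+\alpha_kt\ \ (k\text{ first}),\qquad
 A_{k^+}(t)=A_{k^+}(0)+D_k(t),\tag{F3}
\end{gather}
where $B_j(t)=c_jt$. Here $A_k$ is the input to class $k$, initial content
included, and $D_k$ is its output. The amount of class $k$ among the first $u$
units in line at its station is $G_k(u)$, so (F1) is the FIFO rule. We write
$Q=A-D$ for the content and $I=B_1-\hat D_1$ for the idle time of station 1.

Let $\mathcal V$ be the set of $v\in\R_+^\K$ that vanish off a single route. Let
this route have classes $k_1,\dots,k_\ell$ at stations $j_1,\dots,j_\ell$. A
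\emph{fluid path with large job $v$} is defined in the same way, except for
$B_j$. Put
\begin{equation}
 t_1=0,\qquad t_{l+1}=t_l+\big(\hat Q_{j_l}(t_l)+v_{k_l}\big)/c_{j_l},
 \qquad 1\le l\le\ell.\tag{F4}
\end{equation}
Station $j_l$ is \emph{blocked} during $[t_{l+1}-v_{k_l}/c_{j_l},t_{l+1})$, when
it serves the large job, and $B_j(t)$ is now $c_j$ times the time in $[0,t]$
during which $j$ is not blocked.

A path \emph{starts in equilibrium $z\ge0$} if $\hat Q_j(0)=0$ for $j\ne1$,
$\hat Q_1(0)=z/m$, and $G_k(u)=\alpha_ku$ for $k\in\K_1$ and $u\le z/m$.

\begin{prop}\label{p.psi}
For $z\ge0$ and $v\in\mathcal V$ there is a fluid path with large job $v$ that
starts in equilibrium $z$, and its functions $A,D$ are unique. The total idle
time $\Psi(z,v)=I(\infty)$ is continuous, satisfies $\Psi(xz,xv)=x\Psi(z,v)$
for $x>0$, and obeys
\begin{equation}\label{e.psibound}
 0\le\Psi(z,v)\le C|v|\,1_{\{z<C|v|\}} .
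\end{equation}
\end{prop}

We write $\Phi(z,v)=z+a(v)+\Psi(z,v)$ for the map \eqref{e.intro}.

\subsection{Heavy traffic limit theorems}
We consider networks indexed by $n$ that differ only in the load
$\rho=\rho^{(n)}\le1$.

{\bf Asymptotic assumptions:} There are a function $\bar F$, regularly varying
of index $-\nu$ with $1<\nu<2$, and a measure $\Lambda$ on
$\mathcal V\setminus\{0\}$, finite away from the origin, such that
\begin{equation}\label{e.rv}
 \lim_{x\to\infty}\frac1{\bar F(x)}\sum_r\lambda_r\PP\{V^r/x\in B\}=\Lambda(B)
\end{equation}
for all Borel sets $B$ bounded away from $0$ with $\Lambda(\partial B)=0$. It
follows that $\Lambda(xB)=x^{-\nu}\Lambda(B)$. We assume that heavy tails reach
the bottleneck, meaning $\sigma=\Lambda\{v:a(v)>1\}>0$, and, as in \cite{GTZ1},
that
\[ \gamma_n=\frac{1-\rho^{(n)}}{n\bar F(n)}\to\gamma\in[0,\infty). \]

For the $n$th network put $U_n(t)=U(t/\bar F(n))/n$ and
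$W_{j,n}(t)=W_j(t/\bar F(n))/n$. Let $S$ be the centered $\nu$-stable L\'evy
process in $\R^\K$ with L\'evy measure $\Lambda$, and let
$X(t)=a(S(t))-\gamma t$. The limit equation is
\begin{equation}\label{e.sde}
 Z(t)=Z(0)+X(t)+\sum_{0<s\le t}\Psi\big(Z(s-),\Delta S(s)\big)+Y^c(t).
\end{equation}

\begin{defn}
A \emph{solution} of \eqref{e.sde} is a process $Z\ge0$, adapted to a filtration
in which $S$ is a L\'evy process, such that \eqref{e.sde} holds with $Y^c$
continuous and nondecreasing, $Y^c(0)=0$, and $\int1_{\{Z(s)>0\}}\,dY^c(s)=0$.
\end{defn}

\begin{thm}\label{t.process}
Equation \eqref{e.sde} has a solution $Z$ with $Z(0)=0$. It is unique in law and
is a Markov process. If the networks start empty, then $U_n\Rightarrow Z$ in the
$M_1$ topology, and the finite-dimensional distributions of
$(U_n,W_{1,n},\dots,W_{J,n})$ converge to those of $(Z,Z/m,0,\dots,0)$.
\end{thm}

The steady state is described by the function
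\begin{equation}\label{e.chi}
 \chi(p)=\int\Big(\frac{\Phi(1,v)^p-1}{p}-a(v)\Big)\Lambda(dv),\qquad \re p<\nu,
\end{equation}
where the fraction means $\log\Phi(1,v)$ at $p=0$. By Lemma \ref{l.chi} below,
$\chi$ has exactly one real zero $\beta$, and $\beta\le1$.

\begin{thm}\label{t.steady}
Let $\gamma>0$. For large $n$, the state of the $n$th network, started empty,
converges in total variation to a stationary law. Let $U^{(n)}$, $W_j^{(n)}$ be
the steady state workloads, and $\Theta_r^{(n)}$ the steady state sojourn time
in the network of a job on route $r$. Then
\[ \tfrac1n\big(U^{(n)},W^{(n)}_1,\dots,W^{(n)}_J\big)\Rightarrow
 (Z_\infty,Z_\infty/m,0,\dots,0),\qquad
 \tfrac1n\Theta^{(n)}_r\Rightarrow a_rZ_\infty/m. \]
The law of $Z_\infty$ is the unique stationary law of \eqref{e.sde}. It has a
density on $(0,\infty)$ proportional to
\begin{equation}\label{e.density}
 z^{\nu-1-\beta}\sum_{i=0}^\infty
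 \frac{(\gamma z^{\theta})^i}
 {\chi(\beta-\theta)\chi(\beta-2\theta)\cdots\chi(\beta-i\theta)} .
\end{equation}
\end{thm}

If stations $2,\dots,J$ were instantaneous, $U$ would be the workload of an
$M/G/1$ queue. The steady state limit would then be the Mittag-Leffler law
\cite{BoxmaCohen} with Laplace transform
\begin{equation}\label{e.ML}
 s\mapsto\frac{\gamma}{\gamma+\sigma|\Gamma(1-\nu)|s^{\theta}} .
\end{equation}
The next result says when this simplification is legitimate.

\begin{coro}\label{c.principle}
If $\Psi(1,\cdot)=0$ $\Lambda$-a.e., then $\beta=1$ and $Z_\infty$ has the law
\eqref{e.ML}. Otherwise $\beta<1$, and no multiple of $Z_\infty$ has this law.
The second case occurs whenever some station $j\ne1$ precedes station 1 on some
route, and $\Lambda\{v:v_k>0\}>0$ for some first class $k\in\K_j$.
\end{coro}

For queues in series $\Psi$ is elementary. The last statement below shows that
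Kleinrock's independence assumption changes even the shape of the limit law.

\begin{coro}\label{c.tandem}
Let there be one route $J,J-1,\dots,1$ with $J\ge2$. Let each job have the same
requirement $V$ at all stations, and take $\bar F(x)=\lambda\PP\{V>x\}$. With
$\tau=\sum_{j\ge2}1/c_j$, we have $\Phi(z,(x,\dots,x))=(z\vee\tau x)+x$ and
\[ \chi(p)=\int_0^\infty\Big(\frac{((1\vee\tau x)+x)^p-1}{p}-x\Big)
 \frac{\nu\,dx}{x^{1+\nu}} . \]
As $J$ and the speeds vary, $\beta$ takes every value in $(-\infty,1)$. For
$J=2$, replacing the two requirements by independent copies of $V$ makes
$\beta$ strictly smaller.
\end{coro}

\section{The effect of one large job}

This section proves Proposition \ref{p.psi}. We first study fluid paths without
a large job. Such paths are Lipschitz, and shifting the time origin or scaling
time and space by the same factor gives another fluid path. Almost everywhere,
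$\hat D_j'=c_j$ where $\hat Q_j>0$, and $\hat D_j'=\hat A_j'\le c_j$ where
$\hat Q_j=0$.

\subsection{Some preliminary lemmas}
In this subsection \eqref{e.bottleneck} is not assumed, and paths need only be
defined on a finite time interval. Call $f,g\in(0,\infty)^\K$ \emph{steady
rates} if
\[ f_k=\alpha_k\ \ (k\text{ first}),\qquad f_{k^+}=g_k,\qquad
 g_k=f_k\,(1\wedge c_j/\hat f_j)\ \ (k\in\K_j). \]
Steady rates exist. Indeed, for $x\in[0,1]^J$ define $f(x)$ by the first two
equations and $g_k=x_jf_k$. The map $x\mapsto(c_j/(c_j\vee\hat f_j(x)))_j$ has a
fixed point by Brouwer's theorem, and its coordinates are positive.

Fix steady rates and put $p_k=f_k/\hat f_j=g_k/\hat g_j$ for $k\in\K_j$. Define
$H(x|y)=x\log(x/y)-x+y\ge0$ and
\begin{gather*}
 e_j(u)=\sum_{k\in\K_j}G_k'(u)\log\frac{G_k'(u)}{p_k}\in[0,C],\\
 L(t)=\sum_j\Big(\int_{\hat D_j(t)}^{\hat A_j(t)}e_j(u)\,du
 +[\log(c_j/\hat f_j)]^+\,\hat Q_j(t)\Big).
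\end{gather*}
When no station is overloaded, $L$ is a version of the entropy in
\cite{Bramson96}.

\begin{lem}\label{l.entropy}
The function $L$ is Lipschitz, and almost everywhere
\[ -L'=\sum_{k\text{ last}}H(D_k'|g_k)+\sum_jR_j. \]
Here $R_j=H(\hat A_j'\,|\,\hat f_j\vee c_j)$ where $\hat Q_j>0$. Where
$\hat Q_j=0$, we have $R_j=0$ if $\hat f_j\le c_j$, and
$R_j\ge H(c_j|\hat f_j)>0$ otherwise.
\end{lem}
\begin{proof}
By (F1) and the chain rule for monotone Lipschitz functions, the $j$th integral
in $L$ has derivative
\[ \sum_{k\in\K_j}\big(H(A_k'|f_k)-H(D_k'|g_k)\big)
 -H(\hat A_j'|\hat f_j)+H(\hat D_j'|\hat g_j). \]
By (F3), the class terms telescope along each route and the first one vanishes.
Since $\hat g_j=\hat f_j\wedge c_j$, the identity holds with
\[ R_j=H(\hat A_j'|\hat f_j)-H(\hat D_j'|\hat f_j\wedge c_j)
 -[\log(c_j/\hat f_j)]^+(\hat A_j'-\hat D_j'). \]
Where $\hat Q_j>0$, substitute $\hat D_j'=c_j$. Where $\hat Q_j=0$, substitute
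$\hat A_j'=\hat D_j'=y\le c_j$. This gives zero if $\hat f_j\le c_j$. Otherwise
it gives $y\log(c_j/\hat f_j)+\hat f_j-c_j$, which is smallest at $y=c_j$.
\end{proof}

\begin{lem}\label{l.empty}
If $Q(0)=0$, then $A_k(t)=f_kt$ and $D_k(t)=g_kt$ for all $k$.
\end{lem}
\begin{proof}
Since $L\ge0$ is nonincreasing and $L(0)=0$, we have $L\equiv0$ and $R_j=0$
a.e. If $\hat f_j\le c_j$, this gives $\hat Q_j'=0$ a.e., so $D_k=A_k$ for
$k\in\K_j$. If $\hat f_j>c_j$, it gives $\hat Q_j>0$ a.e.,
$\hat A_j(t)=\hat f_jt$ and $\hat D_j(t)=c_jt$. Then $L\equiv0$ forces $e_j=0$,
that is $G_k'=p_k$, a.e.\ on every interval $(c_jt,\hat f_jt)$. Hence
$D_k(t)=p_kc_jt=g_kt$. Induction along each route finishes the proof.
\end{proof}

A route with input rate zero stays empty and can be discarded. So the path from
the empty state is unique and linear for all nonnegative input rates.

\subsection{Convergence to equilibrium}
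From now on \eqref{e.bottleneck} holds, and we take $f=g=\alpha$. We measure the
distance from equilibrium by
\[ d(t)=\sum_{j\ne1}\hat Q_j(t)+\sum_{k\in\K_1}\ \sup_{0\le u\le\hat Q_1(t)}
 \big|G_k(\hat D_1(t)+u)-D_k(t)-\alpha_ku\big| . \]
Taking $u=\hat Q_1(t)$ shows that
\begin{equation}\label{e.bQ}
 \Big|\sum_kb_kQ_k(t)-m\hat Q_1(t)\Big|\le Cd(t).
\end{equation}
The next lemma is a form of the convergence theorem of \cite{Bramson96}. With
one bottleneck it has a short proof.

\begin{lem}\label{l.relax}
A fluid path with $|Q(0)|\le x$ satisfies
\[ d(t)+I(\infty)-I(t)\le Cx(1+t/x)^{-1/4},\qquad t\ge0 . \]
If $d(0)=0$, then $d\equiv0$, $I\equiv0$ and $Q$ is constant.
\end{lem}
\begin{proof}
By scaling we may take $x=1$, so $L\le C$. By (F3) and $\hat\alpha_1=1$,
\begin{equation}\label{e.fluidU}
 \sum_kb_kQ_k(t)=\sum_kb_kQ_k(0)+I(t).
\end{equation}
Also $\sum_{j\ne1}\hat Q_j\le CL$. Suppose $I(t')>I(t)$, and let $s$ be the
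first time at which $I$ equals $I(t')$. Then $\hat Q_1(s)=0$, so
$I(t')-I(t)\le\sum_kb_kQ_k(s)\le CL(s)$. Therefore
\begin{equation}\label{e.IL}
 I(\infty)-I(t)\le CL(t),
\end{equation}
and $|Q|\le C$ at all times. The inequalities of Pinsker and Cauchy--Schwarz
give $d\le CL+(2\hat Q_1L)^{1/2}$. If $d(0)=0$ then $L\equiv0$, and the last
claim follows. It remains to show that $L(t)\le Ct^{-1/2}$.

Let $C_0$ bound all $\hat Q_j/c_j$ and, for $j\ne1$, all
$\hat Q_j/(c_j-\hat\alpha_j)$. Put $T=(|\K|+1)C_0$, fix $t$, and let
$\varepsilon=(L(t)-L(t+T))^{1/2}$. All rates are bounded, and
$H(x|y)\ge(x-y)^2/(2(x\vee y))$. So by Lemma \ref{l.entropy} and
Cauchy--Schwarz, every $\hat Q_j$ has total variation at most $C\varepsilon$ on
$[t,t+T]$, and so has $D_k(s)-\alpha_ks$ for every last class $k$.

The map $\phi_j(s)=s+\hat Q_j(s)/c_j$ is nondecreasing and
$\hat D_j\circ\phi_j=\hat A_j$. Hence, for $k\in\K_j$,
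\[ A_k(s)-\alpha_ks=\big(D_k(\phi_j(s))-\alpha_k\phi_j(s)\big)
 +\alpha_k\hat Q_j(s)/c_j . \]
Use this and (F3) backward along each route, shortening the interval by $C_0$
at each step. We find that every $A_k(s)-\alpha_ks$ has total variation at most
$C\varepsilon$ on $[t,t']$, where $t'=t+C_0$.

For $j\ne1$, (F2) and the choice of $C_0$ now give
$\hat Q_j(t')\le C\varepsilon$. At station 1 we have
$\hat D_1(t')\ge\hat A_1(t)$ and $e_1\le C\sum_{k\in\K_1}|G_k'-\alpha_k|$, so
\[ \int_{\hat D_1(t')}^{\hat A_1(t')}e_1(u)\,du
 \le C\sum_{k\in\K_1}\int_t^{t'}|A_k'-\alpha_k\hat A_1'|\,ds\le C\varepsilon. \]
Thus $L(t+T)^2\le L(t')^2\le C(L(t)-L(t+T))$. Summing over
$t=0,T,\dots,(i-1)T$ gives $iL(iT)^2\le C$.
\end{proof}

\subsection{Properties of $\Psi$}
A queueing network observed from a given instant also defines functions
$A,D,G$. They are measured in units of service requirement, and $A(0)$ is the
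residual requirement in each class at that instant. They satisfy (F1) and (F2),
but $A$ has jumps and (F3) is only approximate. We define $Q$, $I$ and $d$ as
before.

If a job arrives at the given instant, we may leave it out of $A,D,G$ and regard
a station as blocked while serving it. Then (F1) and (F2) still hold. The job's
transfer times satisfy (F4), up to the requirements of other jobs that join a
queue at the same moment as it does.

\begin{lem}\label{l.closure}
Consider a sequence of such systems, or of fluid paths, with $|Q(0)|$ bounded
and with errors in {\rm(F3)} tending to zero locally uniformly. Suppose that
none has a large job, or that all have large jobs on one route, converging to
$v$, with errors in {\rm(F4)} tending to zero. Then a subsequence converges
locally uniformly, together with $I$ and $d$, to a fluid path, with large job
$v$ in the second case. If $d(0)\to0$ and $m\hat Q_1(0)\to z$, the limit starts
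in equilibrium $z$.
\end{lem}
\begin{proof}
The functions $G_k,D_k,B_j$ are uniformly Lipschitz, and $A(0)$ and the times
$t_l$ are bounded. Choose a subsequence along which they all converge. Then $A$
converges by (F3). The relations (F1)--(F4), the definition of $B_j$, and the
formulas for $I$ and $d$ pass to the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.psi}]
\emph{Existence.} Feed each route at times $1/i,2/i,\dots$ with jobs of
requirement $\alpha_k/i$ in each of its classes. Fill station 1 initially with
$i$ rounds of jobs. Each round has one job of each class $k\in\K_1$, with
requirement $\alpha_kz/(mi)$ at all its remaining stages. Add the job $v$ and
apply Lemma \ref{l.closure} as $i\to\infty$.

\emph{Uniqueness.} Take two paths. Let $T$ be the supremum of all $t\ge0$ such
that their functions $A,D$ agree on $[0,t]$ and $A$ is affine on a right
neighborhood of every $s<t$. Suppose $T<\infty$. By continuity, $T$ itself has
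both properties. By (F1), the functions $G_k$ agree on $[0,\hat A_j(T)]$. By
(F4), the times $t_l\le T$ agree, and so does the next one if there is one.
Hence on a short interval $[T,T+\delta)$ the same station, or none, is blocked
throughout in both paths. A blocked station has no output.

Next let $j$ be unblocked with $\hat Q_j(T)>0$, and put
$u=\hat D_j(T)<\hat A_j(T)$. We claim that $G_k$, $k\in\K_j$, is affine on a
right neighborhood of $u$. If $u<\hat A_j(0)$, this follows from the initial
condition. Otherwise let $s<T$ be the last time with $\hat A_j(s)=u$. Just to
the right of $s$, the function $A$ is affine and $\hat A_j$ has positive slope,
so the claim follows from (F1). As $\hat D_j'=c_j$ just after $T$, the outputs of
$j$ are affine and common to both paths on $[T,T+\delta]$, after decreasing
$\delta$.

The remaining stations are unblocked and empty at $T$. They form a network whose
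routes are the maximal stretches of the original routes within this set of
stations. On $[T,T+\delta]$ these routes are fed at constant rates, common to
both paths. By Lemma \ref{l.empty}, the outputs of these stations are also
affine and common to both paths. By (F3) the same holds for $A$, contrary to the
choice of $T$.

\emph{Continuity and bounds.} Homogeneity follows from uniqueness. Put
$x=z+|v|$. Since $|Q(t)|\le C(x+t)$, (F4) shows that the large job has left by
time $Cx$, when the content is at most $Cx$. From then on Lemma \ref{l.relax}
applies, so
\begin{equation}\label{e.afterjob}
 d(t)+\Psi(z,v)-I(t)\le Cx(1+t/x)^{-1/4},\qquad t\ge Cx .
\end{equation}
In particular $\Psi\le Cx$. For fixed $t$, the values $Q(t)$ and $I(t)$ depend
continuously on $(z,v)$, locally uniformly in $t$, by Lemma \ref{l.closure} and
uniqueness. So \eqref{e.afterjob} shows that $\Psi$ is continuous.

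For \eqref{e.psibound} it now suffices to show that $\Psi(1,v)=0$ for small $v$.
If $v=0$, then $\hat Q_1\equiv1/m$. Fix a large $T$. For small $v$ we have
$\hat Q_1\ge1/(2m)$ on $[0,T]$. After time $T$, the sum $\sum_kb_kQ_k$ is
nondecreasing by \eqref{e.fluidU}, and $d$ is uniformly small by
\eqref{e.afterjob}. By \eqref{e.bQ}, station 1 never empties.
\end{proof}

\section{Pathwise bounds and the steady state}

\subsection{State space collapse}
This subsection is deterministic. We allow any finite initial population and
any locally finite sequence of arrivals. Let $E(t)\in\R_+^\K$ be the sum of the
vectors of the jobs arriving in $(0,t]$, and let $\M(t)$ be the sum of the sizes
of the jobs present at $t$. For a given $\rho\le1$ put
\[ w[s,t]=\sup_{s\le u\le u'\le t}|E(u')-E(u)-\rho\alpha(u'-u)| . \]
Clearly $|Q|\le\M$, $W_1=\hat Q_1\le U\le\M$, and for $s\le t$,
\begin{gather}
 \M(t)\le\M(s)+|\alpha|(t-s)+w[s,t],\label{e.mass}\\
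 U(t)=U(s)+a(E(t)-E(s))-(t-s)+I(t)-I(s).\label{e.balance}
\end{gather}
Suppose that $U\le\varepsilon$ at all times in $[s,t]$ at which $W_1=0$. Apply
\eqref{e.balance} from such times approaching their supremum, or from $s$ if
there are none. This gives
\begin{equation}\label{e.reflect}
 U(t)\le\max\{U(s)-(1-\rho)(t-s),\ \varepsilon\}+w[s,t].
\end{equation}

\begin{lem}\label{l.book}
{\rm(i)} There is $C_1$ such that, if $\M(s)\le x$ and $w[s,s+C_1x]\le x$, then
all jobs present at time $s$ have left by time $s+C_1x$.

{\rm(ii)} Let $s\le s'\le t$ and $w[s,t]\le\delta$. Suppose that the jobs
present at both $s$ and $s'$ have total size at most $\delta$. Then up to time
$t$ the network observed from $s'$ satisfies {\rm(F3)} with error at most
$C\delta+C(1-\rho)(t-s')$, and on $[s',t]$,
\[ \Big|U-\sum_kb_kQ_k\Big|\le C\delta,\qquad \M\le C(|Q|+\delta). \]
This remains true if one job is left out of all quantities, including $E$.
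\end{lem}
\begin{proof}
(i) By \eqref{e.mass}, a job that is at a station at time $s+u$, $u\le C_1x$,
leaves that station within time $(2x+|\alpha|u)/\min_jc_j$. Iterate along the
route.

(ii) The jobs present at $s$ contribute at most $\delta$ to each quantity, and
each later job has size at most $\delta$. By FIFO, the later jobs of a route
pass through each class in their order of arrival. So those in class $k$ at a
given time, or leaving class $k$ in a given interval, are consecutive arrivals
of that route. For such a block and any class $k'$ of the same route, the sums
of the $k$th and $k'$th requirements differ by at most $\delta$, because
$\alpha_k=\alpha_{k'}$. All three claims follow, since a partly served job
contributes at most $\delta$.
\end{proof}

\begin{lem}\label{l.collapse}
There is $C_2$ such that for every $\eta\in(0,1)$ there are $T\ge1$ and
$\delta\in(0,\eta]$ with the following property. Let $x>0$, $1-\rho\le\delta$
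and $w[s,t]\le\delta x$, and suppose that
\[ \text{\rm(a) }\ \M(s)\le x,\ \ t-s=Tx,\qquad\text{or}\qquad
 \text{\rm(b) }\ \M(s)\le\delta x,\ \ t-s\le Tx . \]
Then
\begin{equation}\label{e.collapse}
 d(t)\le\eta x,\qquad|U(t)-mW_1(t)|\le\eta x,\qquad\M(t)\le C_2U(t)+\eta x .
\end{equation}
\end{lem}
\begin{proof}
By scaling let $x=1$. Arrivals after $t$ are irrelevant, so we replace them by a
regular stream of small jobs for which $w[s,\infty)\le2\delta$. Fix $\eta'>0$.

In case (a), observe the network from $s'=s+C_1$. By Lemma \ref{l.book}(i) the
jobs present at $s$ have left, and $|Q(s')|\le2+|\alpha|C_1$. By Lemma
\ref{l.relax} we can choose $T>C_1$ so that $d(T-C_1)\le\eta'/2$ for all fluid
paths with at most this initial content. Then $d(t)\le\eta'$ if $\delta$ is small
enough. Otherwise Lemmas \ref{l.book}(ii) and \ref{l.closure}, applied to
counterexamples with $\delta\to0$, would give a fluid path contradicting the
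choice of $T$. In case (b), argue in the same way with $s'=s$. The limiting path
now starts empty, so it has $d\equiv0$.

In both cases, Lemma \ref{l.book}(ii) and \eqref{e.bQ} give
$|U-mW_1|\le C(\eta'+\delta)$ and $\M\le C(U+\eta'+\delta)$ at time $t$. Take
$\eta'$ and $\delta$ small.
\end{proof}

\begin{lem}\label{l.bounds}
There are $C_3\ge1$ and $\delta_0\in(0,1)$ such that the following hold when
$1-\rho\le\delta_0$.

{\rm(i)} For all $s\le t$, $\ \sup_{[s,t]}\M\le C_3(\M(s)+w[s,t])$.

{\rm(ii)} If $\rho<1$, $\M(s)\le y$, $t=s+4C_3y/(1-\rho)$ and
$w[s,t]\le\delta_0y$, then $\M(t)\le y/2$.
\end{lem}
\begin{proof}
(i) Take $T,\delta$ from Lemma \ref{l.collapse} for $\eta=1/(2C_2+2)$, and
require $\delta_0\le\delta$. Let $x=\sup_{[s,t]}\M>0$ and suppose that
$\M(s)+w[s,t]\le\delta x$. Then \eqref{e.collapse} holds throughout $[s,t]$, by
case (b) up to time $s+Tx$ and by case (a) afterward. By \eqref{e.reflect},
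$U\le2\eta x$ on $[s,t]$. Hence $x\le(2C_2+1)\eta x<x$, a contradiction. So (i)
holds with $C_3=1/\delta$.

(ii) By (i), $\M\le x=2C_3y$ on $[s,t]$. Now choose $\eta$ so that
$(2C_2+1)\eta x\le y/2$, take the corresponding $T,\delta$, and require also
$\delta_0\le\delta\wedge T^{-1}$. Then \eqref{e.collapse} holds on $[s+Tx,t]$,
and $(1-\rho)(t-s-Tx)\ge x\ge U(s+Tx)$. By \eqref{e.reflect}, $U(t)\le2\eta x$.
So $\M(t)\le y/2$.
\end{proof}

\subsection{Tightness of the stationary laws}
Define $\M_n,d_n,Y_n$ from $\M,d,I$ by the scaling used for $U_n$, and put
\[ S_n(t)=\frac{E(t/\bar F(n))-\rho^{(n)}\alpha t/\bar F(n)}{n},\qquad
 X_n(t)=a(S_n(t))-\gamma_nt . \]
Then \eqref{e.balance} reads $U_n=U_n(0)+X_n+Y_n$, and $w$ becomes the
oscillation of $S_n$.

The process $S_n$ is compensated compound Poisson, and its L\'evy measure
$\Lambda_n$ converges to $\Lambda$ as in \eqref{e.rv}. Let $1<p<\nu$. By
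Karamata's theorem,
$\limsup_n\int_{|v|\le\varepsilon}|v|^2d\Lambda_n\le C\varepsilon^{2-\nu}$ and
$\sup_n\int_{|v|>1}|v|^pd\Lambda_n<\infty$. Thus $S_n(1)\Rightarrow S(1)$ and
$\sup_n\EE|S_n(1)|^p<\infty$. For L\'evy processes, convergence at time one
implies $S_n\Rightarrow S$ in $J_1$ \cite[Corollary VII.3.6]{JS}. For
independent centered variables, $\EE|\sum\xi_i|^p\le2\sum\EE|\xi_i|^p$
\cite{vBE}. With Doob's inequality this gives
\begin{equation}\label{e.moment}
 \EE\sup_{s\le t}|S_n(s)|^p\le C(1+t),
\end{equation}
and the same bound holds for $S$.

\begin{prop}\label{p.tight}
Let $\gamma>0$ and $1<p<\nu$. For large $n$, the state of the $n$th network,
started empty, converges in total variation to a stationary law. Under this law,
$\PP\{\M_n>y\}\le Cy^{1-p}$ for $y\ge1$.
\end{prop}
\begin{proof}
Fix $t>0$ and $y\ge1$. Put $s_0=t$ and $s_i=s_{i-1}-4C_32^iy/\gamma_n$, and let
$i_*$ be the first index with $s_i\le0$. Suppose that for $1\le i\le i_*$ the
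oscillation of $S_n$ on $[s_i\vee0,s_{i-1}]$ is at most
$(\delta_0\wedge(2C_3)^{-1})2^iy$. Then $\M_n(s_i)\le2^iy$ holds for $i=i_*-1$
by Lemma \ref{l.bounds}(i), and then for each smaller $i$ by Lemma
\ref{l.bounds}(ii). So by \eqref{e.moment}, uniformly in $t$ and large $n$,
\[ \PP\{\M_n(t)>y\}\le C\sum_{i\ge1}\frac{2^iy}{(2^iy)^p}\le Cy^{1-p} . \]

Now fix $n$. A network with $\M\le ny$ empties if there is no arrival for a time
$ny/\min_jc_j$. So the probability of being empty stays bounded away from zero
as $t\to\infty$. The network regenerates whenever it empties. A cycle is an
exponential empty period followed by an independent busy period. By the renewal
reward theorem the cycle length therefore has finite mean, and it has a density.
A regenerative process with such cycles converges in total variation to the law
of its stationary version \cite[Chapter VI]{Asmussen}. The tail bound passes to
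the limit.
\end{proof}

\section{The one-dimensional distributions of the limit}

Here we show that \eqref{e.sde} determines the law of $Z$, and we compute its
stationary law. Write $\beta^+=\beta\vee0$.

\subsection{Properties of $\chi$}
Put $\Pi(y)=\Lambda\{v:\log\Phi(1,v)>y\}$ for $y>0$. Since
$1+a(v)\le\Phi(1,v)\le1+C|v|$,
\begin{equation}\label{e.Pi}
 \sigma(e^y-1)^{-\nu}\le\Pi(y)\le C(e^y-1)^{-\nu}.
\end{equation}
As $\Phi(1,v)=1+a(v)$ for small $v$, the integral \eqref{e.chi} converges and is
holomorphic for $\re p<\nu$. By Fubini's theorem,
\begin{equation}\label{e.chi2}
 \chi(p)=\chi(0)+\int_0^\infty(e^{py}-1)\Pi(y)\,dy .
\end{equation}

\begin{lem}\label{l.chi}
On $(-\infty,\nu)$ the function $\chi$ is strictly increasing and has one zero
$\beta\le1$, which is simple. We have $\beta=1$ if and only if $\Psi(1,\cdot)=0$
$\Lambda$-a.e. There is $p_0\in(\beta^+,\nu)$ such that $\chi$ has no other zero
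in the half-plane $\re p\le p_0$, and $|\chi(p)|\ge|p|^\theta/C$ there for large
$|p|$.
\end{lem}
\begin{proof}
By \eqref{e.Pi} and \eqref{e.chi2}, $\chi'>0$ and $\chi(-\infty)=-\infty$. Also
$\chi(1)=\int\Psi(1,v)\Lambda(dv)$. This proves the first two statements.

The image of $\Lambda$ under $a$ has density $\sigma\nu x^{-1-\nu}$ on
$(0,\infty)$, so the beta integral gives
\begin{equation}\label{e.chi3}
 \chi(p)=-\sigma|\Gamma(1-\nu)|\frac{\Gamma(\nu-p)}{\Gamma(1-p)}
 +\frac1p\int\big(\Phi(1,v)^p-(1+a(v))^p\big)\Lambda(dv).
\end{equation}
Let $1<p_1<\nu$. The last integrand vanishes for small $v$, so the integral is
bounded on $\re p\le p_1$. Stirling's formula now gives the lower bound for
$|\chi|$, and so $\chi$ has finitely many zeros in this half-plane.

It remains to exclude nonreal zeros with $\re p\le\beta^+$. Let $p$ be nonreal.
If $\re p\le\beta$, then \eqref{e.chi2} gives $\re\chi(p)<\chi(\re p)\le0$. If
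$\beta<\re p\le0$, then \eqref{e.chi} gives
$\re(p\chi(p))<(\re p)\chi(\re p)\le0$. The last strict inequality holds because
$\Lambda\{0<\log\Phi(1,\cdot)<\varepsilon\}>0$ for every $\varepsilon>0$.
\end{proof}

\subsection{The forward equation}
Let $\mathcal D$ be the set of smooth functions on $\R_+$ that are constant near
$0$ and near $\infty$. Put $\A f=\A_0f-\gamma f'$, where
\[ \A_0f(z)=\int\big(f(\Phi(z,v))-f(z)-a(v)f'(z)\big)\Lambda(dv). \]
For $f\in\mathcal D$ the integrand is $O(|v|\wedge|v|^2)$ uniformly in $z$.
Indeed, by \eqref{e.psibound}, if $v$ is small then either $\Psi(z,v)=0$ or $f$
is constant on $[0,\Phi(z,v)]$. Let $Z$ solve \eqref{e.sde}. As $f'(0)=0$,
It\^o's formula gives
\begin{equation}\label{e.dynkin}
 \EE f(Z(t))=\EE f(Z(0))+\int_0^t\EE\,\A f(Z(s))\,ds,\qquad f\in\mathcal D.
\end{equation}

By \eqref{e.psibound}, the nondecreasing process $Z-Z(0)-X$ grows only on the
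set $\{s:Z(s)\le C|\Delta S(s)|\}$. Therefore
\begin{equation}\label{e.sandwich}
 X(t)-\inf_{s\le t}X(s)\le Z(t)\le
 \big(Z(0)+X(t)\big)\vee\sup_{s\le t}\big(C|\Delta S(s)|+X(t)-X(s)\big).
\end{equation}
The left side is distributed as $\sup_{s\le t}X(s)$. By scaling,
$\PP\{X(s)>0\}$ has a positive limit as $s\downarrow0$. So Blumenthal's
zero-one law gives $\PP\{Z(t)=0\}=0$ for $t>0$.

Let $q\ge0$, and let $\mu_0$ be a finite measure on $\R_+$ with compact support.
Call a finite measure $\mu$ on $(0,\infty)$ \emph{admissible for $(q,\mu_0)$} if
$\int(z^{p-1}+qz^p)\,d\mu<\infty$ for $1<p<\nu$, and
\begin{equation}\label{e.forward}
 \int(qf-\A f)\,d\mu=\int f\,d\mu_0,\qquad f\in\mathcal D .
\end{equation}
We need two examples. If $Z(0)$ has law $\mu_0$ and $q>0$, then
$\int_0^\infty e^{-qt}\PP\{Z(t)\in\cdot\}\,dt$ is admissible for $(q,\mu_0)$, by
\eqref{e.moment}, \eqref{e.dynkin} and \eqref{e.sandwich}.

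Second, if $\gamma>0$ and all $Z(t)$ have the same law, then this law is
admissible for $(0,0)$. Only the moments need checking. The supremum in
\eqref{e.sandwich} exceeds $y\ge1$ only if, for some $i\ge0$, the oscillation of
$S$ on $[(t-2^iy)\vee0,t]$ exceeds $2^iy/C$. By \eqref{e.moment} this has
probability at most $Cy^{1-p}$. Since $X(t)\to-\infty$, letting $t\to\infty$
gives $\PP\{Z(0)>y\}\le Cy^{1-p}$ for every $p\in(1,\nu)$.

\begin{lem}\label{l.mellin}
Let $\mu$ be admissible for $(q,\mu_0)$ and let $\beta^+<\re p<\nu$. Then
$z^{p-\nu}$ is $\mu$-integrable, and
\[ \chi(p)\int z^{p-\nu}d\mu=\gamma\int z^{p-1}d\mu
 +\frac qp\int z^pd\mu-\frac1p\int z^pd\mu_0 . \]
\end{lem}
\begin{proof}
By the homogeneity of $\Phi$ and $\Lambda$, $\A_0(z^p/p)=\chi(p)z^{p-\nu}$. Let
$\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on
$[2,\infty)$. Put $f_\varepsilon(z)=\int_0^zy^{p-1}\zeta(y/\varepsilon)\,dy$.
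Since $\Phi(z,v)\ge z$, we have $\A_0f_\varepsilon(z)=\chi(p)z^{p-\nu}$ for
$z\ge2\varepsilon$. As $\A_0f_1$ is bounded on $[0,2]$, scaling gives
\begin{equation}\label{e.dom}
 |\A_0f_\varepsilon(z)|\le C(z\vee\varepsilon)^{\re p-\nu}.
\end{equation}
Apply \eqref{e.forward} to $f_\varepsilon-f_R\in\mathcal D$ and let
$R\to\infty$. This shows that \eqref{e.forward} holds for $f_\varepsilon$.

Let $p$ be real, so that $\chi(p)>0$. Since $\zeta$ is nondecreasing,
$\A_0f_\varepsilon(z)\ge\zeta(z/\varepsilon)\chi(p)z^{p-\nu}$. Hence
\[ \int\zeta(z/\varepsilon)\,z^{p-\nu}\big(\chi(p)-\gamma z^\theta\big)\,d\mu
 \le\frac qp\int z^pd\mu . \]
The bracket exceeds $\chi(p)/2$ near zero, so letting $\varepsilon\downarrow0$
proves integrability. For complex $p$, let $\varepsilon\downarrow0$ in
\eqref{e.forward}, using \eqref{e.dom} and dominated convergence.
\end{proof}

\begin{lem}\label{l.smooth}
Let $\mu$ be admissible for $(0,0)$, or be the difference of two measures
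admissible for the same $(q,\mu_0)$ with $q>0$. Then
$\mu(dz)=z^{\nu-1-\beta}u(\log z)\,dz$, where $u\in C^1(\R)$ has a finite limit
$u(-\infty)$ and, for all $x$,
\begin{equation}\label{e.pointwise}
 \int_0^\infty\big(u(x-y)-u(x)\big)e^{\beta y}\Pi(y)\,dy
 =\gamma e^{\theta x}u(x)-qe^{\beta x}\int_{-\infty}^xe^{(\nu-\beta)y}u(y)\,dy.
\end{equation}
If $u(-\infty)=0$, then $u(x)=o(e^{Nx})$ as $x\to-\infty$, for every $N$.
\end{lem}
\begin{proof}
Put $\NN(p)=\int z^{p-\nu}d\mu$. This function is holomorphic, and bounded on
closed substrips, for $\beta^+<\re p<\nu+\theta$. If $q>0$ the upper limit can be
raised to $2\nu$, and $f=1$ in \eqref{e.forward} gives
$\NN(\nu)=\mu(0,\infty)=0$. By Lemma \ref{l.mellin},
\begin{equation}\label{e.recursion}
 \chi(p)\NN(p)=\gamma\NN(p+\theta)+q\,\NN(p+\nu)/p,
\end{equation}
where the last term is absent if $q=0$, and is regular at $p=0$ otherwise.

Equation \eqref{e.recursion} continues $\NN$ meromorphically to the left, in
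steps of $\theta$. By Lemma \ref{l.chi} and induction, the poles lie among the
points $\beta-i\theta-i'\nu$ with integers $i,i'\ge0$. The pole at $\beta$ is at
most simple, and if it is absent then there are no poles. Each use of
\eqref{e.recursion} gains a factor $|\im p|^{-\theta}$ for large $|\im p|$. So
$\NN$ is bounded on vertical strips away from the real axis, and
$\NN(p)=O(|\im p|^{-3})$ on the line $\re p=\beta-N$ when $N$ is large.

For $g\in C_c^\infty(\R)$, Fourier inversion gives
\[ \int g(\log z)z^{\beta-\nu}\,d\mu=\frac1{2\pi \mathrm i}\int_{\re p=p_0}\NN(p)
 \int g(x)e^{(\beta-p)x}\,dx\,dp . \]
The inner integral is entire in $p$ and decays rapidly in vertical strips. Move
the contour to a line $\re p=\beta-N$ that contains no pole, with $N$ large. We
obtain the stated form of $\mu$, with
\[ u(x)=\sum_{\beta-N<p\le\beta}\operatorname{Res}\big(\NN(p)e^{(\beta-p)x}\big)
 +\frac1{2\pi \mathrm i}\int_{\re p=\beta-N}\NN(p)e^{(\beta-p)x}\,dp . \]
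The integral is $C^1$ in $x$ and is $O(e^{Nx})$. The residue at $\beta$ is a
constant, and the other residues tend to zero as $x\to-\infty$. This proves all
claims except \eqref{e.pointwise}.

Let $f\in\mathcal D$ vanish near $\infty$, with $f'(z)=z^{\beta-1}g(\log z)$. The
computation leading to \eqref{e.chi2}, followed by $\chi(\beta)=0$, gives
\begin{align*}
 e^{(\nu-\beta)x}\A_0f(e^x)
 &=\chi(0)g(x)+\int_0^\infty\big(e^{\beta y}g(x+y)-g(x)\big)\Pi(y)\,dy\\
 &=\int_0^\infty\big(g(x+y)-g(x)\big)e^{\beta y}\Pi(y)\,dy .
\end{align*}
Also $e^{(\nu-\beta)x}f'(e^x)=e^{\theta x}g(x)$ and
$\int f\,d\mu=-\int e^{\beta x}g(x)\mu(0,e^x]\,dx$. Insert these in
$\int\A f\,d\mu=q\int f\,d\mu$ and move the shift from $g$ to $u$. Fubini's
theorem applies by \eqref{e.Pi}, because $u$ is $C^1$ and bounded on left
half-lines. Since $g$ is arbitrary and both sides of \eqref{e.pointwise} are
continuous, \eqref{e.pointwise} follows.
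\end{proof}

\subsection{Uniqueness and the stationary density}

\begin{prop}\label{p.unique}
Two solutions of \eqref{e.sde} with the same initial law have the same law, and
every solution is a Markov process.
\end{prop}
\begin{proof}
Let $q>0$ and let $\mu$ be a difference as in Lemma \ref{l.smooth}. We show that
$u=0$. Suppose first that $u(-\infty)\ne0$, say $u(-\infty)>0$. Since $\mu$ has
total mass zero, $u$ has a smallest zero. At that point the left side of
\eqref{e.pointwise} is positive and the right side is negative, which is
impossible.

So $u(-\infty)=0$. Suppose $u(x_1)\ne0$, and let $N>0$. By Lemma \ref{l.smooth},
$|u(x)|e^{-Nx}$ attains its maximum over $(-\infty,x_1]$ at some $x_0$, and we
may assume $u(x_0)>0$. Then $|u(x_0-y)|\le u(x_0)e^{-Ny}$ for $y\ge0$. Evaluate
\eqref{e.pointwise} at $x_0$ and divide by $u(x_0)$ to get
\[ \chi(\beta-N)=\int_0^\infty(e^{-Ny}-1)e^{\beta y}\Pi(y)\,dy
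 \ge-\frac{qe^{\nu x_1}}{\nu-\beta+N} . \]
This fails for large $N$, because $\chi(-\infty)=-\infty$. Hence $u=0$.

By uniqueness of Laplace transforms and right-continuity, the law of each $Z(t)$
is determined by that of $Z(0)$ when $Z(0)$ is bounded. Conditioning on
$\{Z(0)\le R\}$ removes this restriction. Finally, if $Z$ is a solution, then so
is $Z(t+\cdot)$ under any probability measure whose density is bounded and
measurable at time $t$. Uniqueness of the finite-dimensional distributions and
the Markov property follow by the usual induction
\cite[proof of Theorem 4.4.2]{EK}.
\end{proof}

\begin{prop}\label{p.density}
Let $\gamma>0$. If $Z$ solves \eqref{e.sde} and all $Z(t)$ have the same law,
then this law has a density proportional to \eqref{e.density}.
\end{prop}
\begin{proof}
The law is admissible for $(0,0)$. Take $u$ from Lemma \ref{l.smooth} and put
\[ u_*(x)=\sum_{i\ge0}\frac{\gamma^ie^{i\theta x}}
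 {\chi(\beta-\theta)\cdots\chi(\beta-i\theta)} . \]
This is an entire function of $e^{\theta x}$, since $\chi(-\infty)=-\infty$. The
left side of \eqref{e.pointwise} maps $e^{i\theta x}$ to
$\chi(\beta-i\theta)e^{i\theta x}$, so $u_*$ solves \eqref{e.pointwise} with
$q=0$. So does $\tilde u=u-u(-\infty)u_*$, and $\tilde u(-\infty)=0$. If
$\tilde u\not\equiv0$, then $\tilde u$ or $-\tilde u$ attains a positive maximum
over some left half-line. At that point the left side of \eqref{e.pointwise} is
negative and the right side is positive. Hence $u=u(-\infty)u_*$.
\end{proof}

\section{Process level convergence}

We first identify limits path by path. Put $\varepsilon_n=n\bar F(n)\to0$. A job
of size of order $n$ crosses the network in a scaled time of order
$\varepsilon_n$.

\begin{prop}\label{p.limit}
Along a subsequence, take one realization of each network, such that no
external arrival coincides with another event. Suppose that $S_n\to S$ in $J_1$,
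that $\M_n(0)$ is bounded, and that $U_n(0)\to z_0$. Suppose also that $Y_n\to Y$
at all positive continuity points of a nondecreasing right-continuous function
$Y$. Put $Z=z_0+X+Y$. Then for every $t>0$,
\[ \Delta Y(t)=\Psi\big(Z(t-),\Delta S(t)\big). \]
If $\Delta S(t)=0$, then
\begin{equation}\label{e.local}
 \lim_{h\downarrow0}\limsup_{n\to\infty}\sup_{|s-t|\le h}
 \big(|U_n(s)-Z(t)|+|mW_{1,n}(s)-Z(t)|+d_n(s)\big)=0,
\end{equation}
and if moreover $Z(t)>0$, then $Y$ is constant near $t$.
\end{prop}
\begin{proof}
By Lemma \ref{l.bounds}(i), there is $x>0$ with $\M_n\le x$ on $[0,t+1]$ for
large $n$. Fix $\eta$ and take $T,\delta$ from Lemma \ref{l.collapse}. Call an
interval \emph{good} if the scaled processes satisfy \eqref{e.collapse}
throughout it. On a good interval, $Y_n$ grows only while $U_n\le\eta x$. Since
$U_n=U_n(0)+X_n+Y_n$, the increase of $Y_n$ over a good interval is at most
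$\eta x$ plus the oscillation of $X_n$ there. Below, $h\downarrow0$ through
values for which $Y$ is continuous at $t\pm h$.

Suppose $\Delta S(t)=0$. The oscillation of $S_n$ on $[t-2h,t+h]$ vanishes as
$n\to\infty$ and then $h\downarrow0$. By Lemma \ref{l.collapse}(a), $[t-h,t+h]$
is good for small $h$ and large $n$. As $\eta$ is arbitrary, $Y$ is continuous
at $t$ and \eqref{e.local} holds. If $Z(t)>0$, then by \eqref{e.local} station 1
does not idle in a fixed neighborhood of $t$ for large $n$.

Now suppose $v=\Delta S(t)\ne0$. By $J_1$ convergence, there are jobs with
scaled arrival times $s_n\to t$ and scaled vectors $v_n\to v$, eventually all on
the route of $v$. With this jump removed, the oscillation of $S_n$ on
$[t-2h,t+h]$ again vanishes as $n\to\infty$ and $h\downarrow0$. Fix $R\ge Tx$.
For small $h$ and large $n$, the intervals
\[ [t-h,s_n)\qquad\text{and}\qquad[s_n+R\varepsilon_n,t+h] \]
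are good. Using the first one, and letting $h\downarrow0$ and then
$\eta\downarrow0$, we get
\[ Y_n(s_n)\to Y(t-),\qquad d_n(s_n-)\to0,\qquad mW_{1,n}(s_n-)\to Z(t-). \]

Observe the network from the arrival of this job, treat it as the large job, and
divide the original time and space by $n$. By Lemma \ref{l.book}(i), all jobs
then present arrived after the scaled time $s_n-2C_1x\varepsilon_n$. So by Lemma
\ref{l.book}(ii) the errors in (F3) tend to zero locally uniformly. Hence so do
the jumps of $A$, and with them the errors in (F4). Lemma \ref{l.closure} and
Proposition \ref{p.psi} give
\[ Y_n(s_n+R\varepsilon_n)-Y_n(s_n)\to I(R), \]
where $I$ belongs to the fluid path with large job $v$ started in equilibrium
$Z(t-)$. The second good interval now yields $|\Delta Y(t)-I(R)|\le\eta x$. Let
$R\to\infty$ and then $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.process}]
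For later use, allow any initial states that are independent of the arrivals and
have $\M_n(0)$ tight. By Lemma \ref{l.bounds}(i), $Y_n(t)\le U_n(t)+|X_n(t)|$ is
tight for each $t$. So $(S_n,dY_n,U_n(0),\M_n(0))$ is tight, with the vague
topology for the measure $dY_n$ on $\R_+$. By Skorohod's representation theorem,
every subsequence has a further subsequence along which we may assume almost
sure convergence.

Then Proposition \ref{p.limit} applies almost surely. It identifies the jumps of
$Y$ on $(0,\infty)$. It also shows that the continuous part of $dY$ does not
charge $\{Z>0\}$, since $S$ has only countably many jumps. A fixed $t>0$ is
almost surely a continuity point of $S$, so by \eqref{e.local},
\begin{equation}\label{e.fdd}
 (U_n,W_{1,n},\dots,W_{J,n})(t)\to(Z(t),Z(t)/m,0,\dots,0)\quad\text{a.s.}
\end{equation}
In particular $Z\ge0$. The increments of $S_n$ after $t$ are independent of
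$(S_n,U_n)$ up to $t$, and by \eqref{e.fdd} the same holds for $(S,Z)$. Thus
$Z(t+\cdot)$ solves \eqref{e.sde} for every $t>0$.

If the networks start empty, Lemma \ref{l.bounds}(i) gives
$U_n(t)\le2C_3\sup_{s\le t}|S_n(s)|$. So $Z(0)=Y(0)=0$, and $Z$ solves
\eqref{e.sde} from time zero. By Proposition \ref{p.unique}, $Z$ is Markov and
its law does not depend on the subsequence.

Finally, the monotone functions $Y_n$ converge to $Y$ on a dense set containing
$0$, hence in $M_1$. Also $X_n\to X$ in $J_1$, hence in $M_1$. Addition is
$M_1$-continuous at pairs of paths that have no common jumps of opposite sign
\cite[Theorem 12.7.3]{Whitt}, and $X$ and $Y$ only jump upward. So $U_n\to Z$ in
$M_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.steady}]
Start the networks in the stationary laws of Proposition \ref{p.tight}. Then
$\M_n(0)$ is tight and the preceding proof applies. For any subsequential limit,
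$Z(1+\cdot)$ solves \eqref{e.sde}, and it is stationary by \eqref{e.fdd}.
Proposition \ref{p.density} identifies the law of $Z(1)$ and shows that there is
no other stationary law. The convergence of the workloads is \eqref{e.fdd} at
$t=1$.

Since Poisson arrivals see time averages, $\Theta_r^{(n)}$ is distributed as the
sojourn time of an extra job on route $r$ inserted at scaled time $1$. Its
scaled size tends to zero, so the insertion changes neither $S$ nor $Z$ on
$[0,1)$. By Proposition \ref{p.limit}, \eqref{e.local} holds at $t=1$ for the
modified networks, with the same value $Z(1)$. The job leaves within a scaled
time $O(\varepsilon_n)$. So it spends time $nZ(1)/m+o(n)$ on each of its $a_r$
visits to station 1, and $o(n)$ on each other visit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.principle}]
If $\Psi(1,\cdot)=0$ a.e., then $\beta=1$, and \eqref{e.chi3} gives
\[ \chi(1-\theta)\cdots\chi(1-i\theta)
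 =\big(-\sigma|\Gamma(1-\nu)|\big)^i\,\Gamma((i+1)\theta)/\Gamma(\theta). \]
Termwise Laplace transformation of \eqref{e.density}, for large $s$, gives a
multiple of \eqref{e.ML}. Otherwise $\beta<1$ by Lemma \ref{l.chi}. Then the
density is of order $z^{\nu-1-\beta}$ at zero, while that of \eqref{e.ML} is of
order $z^{\nu-2}$.

For the last statement, let $v_k>0$ and $z=0$. Station $j$ is blocked during
$[0,v_k/c_j)$. During this time, by Lemma \ref{l.empty}, a class $k'$ at another
station flows at rate $0$ if $j$ precedes it on its route, and at rate
$\alpha_{k'}$ otherwise. So station 1 works at a rate less than one, and
$\Psi(0,v)>0$. By continuity, $\Lambda\{\Psi(z,\cdot)>0\}>0$ for small $z>0$. By
homogeneity the same holds for $z=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.tandem}]
The large job finds stations $J,\dots,2$ empty and reaches station 1 at time
$\tau x$. Until then no fluid reaches station 1, which therefore idles for a
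time $[\tau x-z]^+$. Once the large job has left a station $j\ge2$, that station
releases fluid at rate at least one, by induction along the route. So there is
no further idleness. This gives the formulas for $\Phi$ and $\chi$.

Write $\chi_\tau$ for $\chi$, and put $\Lambda_0(dx)=\nu x^{-1-\nu}dx$. Then
\[ \chi_\tau(p)=\chi_0(p)+\int_{1/\tau}^\infty\int_1^{\tau x}(y+x)^{p-1}\,dy\,
 \Lambda_0(dx). \]
This is jointly continuous, so $\beta$ is continuous in $\tau\ge0$, and
$\beta=1$ at $\tau=0$. Restricting the integral to $2/\tau\le x\le1$ and
$y\le2$ shows that $\chi_\tau(p)\to\infty$ as $\tau\to\infty$, for each real
$p<\nu$. So $\beta\to-\infty$. Every $\tau>0$ arises from suitable $J$ and speeds
$c_j>1$, so every $\beta<1$ occurs.

For $J=2$ with independent requirements, $\Lambda$ consists of a copy of
$\Lambda_0$ on each coordinate axis. On these axes $\Phi(1,\cdot)$ equals $1+x$
and $1\vee\tau x$. The new function $\chi$ is therefore given by the last
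display with $y^{p-1}$ in place of $(y+x)^{p-1}$. It is strictly larger for
$p<1$, so its zero is strictly smaller.
\end{proof}

\end{document}
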